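# The α- and Johari-Goldstein β-relaxations of interacting molecular strings

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang, Zhang, Zhang and Wang found that the relaxation modes of one molecular string separate on cooling into two species, which they identified with the α- and Johari-Goldstein (JG) β-relaxations. We prove this separation for the full string model, including its random inter-string interaction, for strings of bounded length with dominant intra-string coupling. The complex susceptibility is the sum of two terms, with a relative error that vanishes at low temperature uniformly in frequency and system size. The α term is the response of a spin glass of whole strings with explicit flip rates. The β term comes from one kink moving in a frozen cage, and its relaxation times obey Arrhenius bounds however slow the α-relaxation becomes. We also determine when the β-relaxation gives a resolved loss peak. This requires the α-relaxation to carry at most 1/9 of the high-frequency sum rule, and the constant is sharp. A free straight string has a single loss peak at every temperature, whereas inter-string interactions can give straight strings a second one.

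## 1. Introduction

Besides the primary α-relaxation, glassformers show a faster JG β-relaxation, and some show a wing on the α-peak instead of a second peak [1,2]. Microscopic pictures have been proposed in terms of string-like rearrangements [3], hierarchical energy landscapes [4] and percolation [5], but none is generally accepted. The string model [6] has the advantage of a definite Hamiltonian and dynamics, so that its consequences can be derived. Huang *et al.* [7] computed the relaxation modes of a free straight string and assigned the slowest to the α-relaxation and the others to the β-relaxation. They treated the effect of the inter-string interaction on these species qualitatively.

Later work gave the initial conditions for arbitrary conformations [8] and confirmed the single-string modes by simulation [9,10]. A free string is a finite Glauber chain [11], whose modes are also known from finite-size scaling and from single-chain magnets [12], as is its reversal by a wandering domain wall [13]. Fan *et al.* [10] stressed that the model requires the modes to survive the random inter-string interaction, and that only a self-consistent approximation was available for this problem. We know of no later solution. The usual reduction of a metastable process to jumps between wells [14] does not directly supply one, because a macroscopic sample always contains a finite density of excited strings.

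In this paper we solve this problem at low temperature for any number of strings. We use committor functions and variational principles from metastability theory [14], and the separation into coarse variables and conditional fluctuations of the two-scale method [15].

## 2. Molecular string model

There are $N$ strings, and string $m$ has $n_m$ two-state molecules, $2\le n_m\le n$. The Hamiltonian of Refs. [6,7] is

$$H_e=-V\sum_m\sum_{i=1}^{n_m-1}\sigma_i^m\sigma_{i+1}^m+V'\sum_{\langle x,y\rangle}\Theta_{xy}\sigma_x\sigma_y .\tag{1}$$

Here $V>0$, $|\Theta_{xy}|\le1$, and $\langle x,y\rangle$ runs over pairs of molecules in contact that belong to different strings. We fix an arbitrary realization of the contacts and of $\Theta$. Strings in contact are called neighbours, and each string has at most $d$ neighbours. Put

$$W=|V'|\max_m\sum_{x\in m}\sum_y|\Theta_{xy}|,\qquad \Gamma=W/k_BT,\qquad \varepsilon=e^{-2V/k_BT}.$$

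Let $\pi$ be the Boltzmann distribution. Each molecule is redrawn from its conditional equilibrium distribution at rate $1/\tau_0$, where $\tau_0=\nu_0^{-1}e^{V_0/k_BT}$ is the single-molecule jump time. For $V'=0$ this gives the string relaxation equation of Refs. [6,7], with matrix $M_{SR}$. We take $\tau_0$ as the unit of time.

An *edge* $e$ joins two configurations $\sigma,\sigma'$ that differ at one molecule. Writing $\nabla_eF$ for the increment of $F$ along $e$, the Dirichlet form is

$$\mathcal E(F)=\sum_ec_e(\nabla_eF)^2,\qquad c_e=\frac{\pi(\sigma)\pi(\sigma')}{\pi(\sigma)+\pi(\sigma')} .\tag{2}$$

The relaxation operator is $\mathcal L=\nabla^*\nabla$, where functions on edges are weighted by $c_e$ and functions on configurations by $\pi$.

The polarization along the applied field is $P=\sum_xp_x\sigma_x$. The dipole projections $|p_x|\le1$ encode the conformations of the strings. We put $M_m=\sum_{x\in m}p_x$ and assume $N^{-1}\sum_mM_m^2\ge M_0^2>0$. Up to the Curie factor, the linear susceptibility is $\chi'-i\chi''=\chi(\omega)=G(i\omega)$, where

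$$G(z)=\langle P,\mathcal L(z+\mathcal L)^{-1}P\rangle_\pi=\int\frac{\rho(d\lambda)}{z+\lambda} .\tag{3}$$

The positive measure $\rho$ has total mass $\mathcal E(P)=\lim_{\omega\to\infty}\omega\chi''$, which is the high-frequency sum rule. Minimizing mode by mode gives

$$G(z)=\min_F\left\{\mathcal E(F)/z+\|P-F\|_\pi^2\right\},\qquad z>0 .\tag{4}$$

Throughout, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le Ce^{b\Gamma}Y$, where $b$ is an absolute constant and $C$ depends only on $n,d,M_0$. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. **No constant depends on $N$, the frequency or the disorder.** From Section 3.2 on we assume $Ce^{b\Gamma}\varepsilon\le1$ for suitable such constants. If $V/W$ exceeds an absolute constant, this holds at all low enough temperatures, and every relative error below tends to zero as $T\to0$.

## 3. Model results and discussion

### 3.1 An individual straight string

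We begin with the case computed in Ref. [7], where the separation of the modes turns out not to produce a second peak.

**Proposition 1.** *The loss $\chi''(\omega)$ of a free straight string has exactly one maximum, for every length $\ell\ge2$ and every temperature.*

*Proof.* We first show that it suffices for the slowest mode to carry more than a quarter of $\rho$. Rescale its rate to 1 and put $\zeta=\omega^2$. Then

$$(1+\zeta)^2\frac{d\chi''}{d\omega}=\int\psi\,d\rho,\qquad \psi=\frac{(1+\zeta)^2(\lambda^2-\zeta)}{(\lambda^2+\zeta)^2}.$$

With $y=(1+\zeta)/(\lambda^2+\zeta)\in(0,1]$,

$$\partial_\zeta\psi=2y(1-y)\frac{\lambda^2-\zeta}{\lambda^2+\zeta}-y^2\le2y-3y^2\le\tfrac13 ,$$

and $\partial_\zeta\psi=-1$ at $\lambda=1$. Under the stated condition $\int\psi\,d\rho$ is therefore strictly decreasing, and it changes sign once.

Now take $p_i=1$, $t=\tanh(V/k_BT)$ and $\gamma=2t/(1+t^2)$. We have $\mathcal L\sigma_i=\sum_k(M_{SR})_{ik}\sigma_k$. The nonzero entries of $1-M_{SR}$ lie next to the diagonal and equal $t$ in the two end rows and $\gamma/2$ in the others. Also,

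$$\mathcal E\Big(\sum_i a_i\sigma_i\Big)=\frac{1-t^2}{1+t^2}\sum_ie_ia_i^2 ,$$

with $e_i=1+t^2$ at the ends and $e_i=1$ elsewhere.

Let $u$ be the positive Perron vector of $1-M_{SR}$. Since $M_{SR}\,\mathrm{diag}(e)$ is symmetric, the slowest mode is $\sum_iu_i\sigma_i/e_i$. Its fraction of $\rho$ is

$$\frac{(\sum u_i)^2}{\sum e_i\,\sum u_i^2/e_i}\ge\frac{\sum u_i}{(\ell+2)\max u_i}.$$

The Perron eigenvalue is at most the largest row sum, $\gamma$. Hence $u_{i-1}+u_{i+1}\le2u_i$ for all $1\le i\le\ell$, with $u_0=u_{\ell+1}=0$. This concavity gives $\sum u_i\ge\frac{\ell+1}2\max u_i$, so the fraction is at least $3/8$. ∎

### 3.2 A string in the cage of its neighbours

Fix a string $m$ of length $\ell$ and the configuration $\eta$ of all other strings. Its molecules feel the fields $h_k=-(V'/k_BT)\sum_y\Theta_{ky}\sigma_y$, with $\sum_k|h_k|\le\Gamma$. Put $\bar h=\sum_kh_k$ and $Z=2\cosh\bar h$.

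A *kink* is an intra-string bond with unequal ends, and a string without kinks is *uniform*. The states with at most one kink form two paths, labelled $s=\pm1$, between the two uniform states. In the state $\xi^s_k$, $0\le k\le\ell$, the first $k$ molecules equal $s$ and the others equal $-s$. For each path define

$$w_k=\exp\Big[s\Big(\sum_{i\le k}h_i-\sum_{i>k}h_i\Big)\Big],\qquad r_k=v_{k-1}+v_k,\qquad R=\sum_{k=1}^\ell r_k ,\tag{5}$$

where $v_k=1/w_k$ for $0<k<\ell$ and $v_0=v_\ell=0$.

Given $\eta$, the state $\xi_k^s$ has probability $\varepsilon w_k/Z'$ for $0<k<\ell$ and $w_k/Z'$ for $k=0,\ell$, where $Z'=Z(1+O(\varepsilon))$. The $k$-th edge of the path therefore has

$$c_e=\pi(\eta)\frac{\varepsilon}{Zr_k}(1+O(\varepsilon)).\tag{6}$$

The relaxation matrix of the caged string is the $\ell\times\ell$ matrix

$$(\Lambda I)_k=\frac{v_k(I_k-I_{k+1})+v_{k-1}(I_k-I_{k-1})}{r_k}.\tag{7}$$

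For $h=0$ it is the low-temperature limit of $M_{SR}$. It is self-adjoint for the weights $r_k$, with quadratic form $\sum v_k(I_{k+1}-I_k)^2$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_\ell$ be its eigenvalues and $\phi_j$ its orthonormal eigenvectors, so that $\phi_1=R^{-1/2}$. The mode amplitudes are

$$a_j=\frac4Z\Big(\sum_kp_k\phi_j(k)\Big)^2,\qquad a_1=\frac{4M_m^2}{ZR},\qquad \sum_ja_j=\frac4Z\sum_k\frac{p_k^2}{r_k}.\tag{8}$$

If $I$ is orthogonal to $\phi_1$, then

$$\sum r_kI_k^2\le\frac R4(\max I-\min I)^2\le\frac R4\Big(\sum_{0<k<\ell}w_k\Big)\sum v_k(I_{k+1}-I_k)^2 .$$

Since $R=2\sum v_k$ and $v_kw_{k'}\le e^{2\Gamma}$, this gives the lower bound in

$$\frac{2e^{-2\Gamma}}{(\ell-1)^2}\le\lambda_j\le2\qquad(j\ge2).\tag{9}$$

The upper bound holds because $1-\Lambda$ is a stochastic matrix.

### 3.3 Two relaxation species in the interacting system

Given $\sigma$, assign a sign $S_m$ independently to each string, with probability $q_m(S_m|\sigma)$ defined as follows.

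- A uniform string receives the common value of its molecules.
- A string in the state $\xi_k^s$ receives $s$ with probability $(r_1+\dots+r_k)/R$. To leading order, this is the probability that the kink completes the reversal.
- A string with two or more kinks receives either sign with probability $1/2$.

Let $q=\prod_mq_m$ and $\Pi(\sigma,S)=\pi(\sigma)q(S|\sigma)$. Let $\hat\pi$ be the marginal of $S$, and let $\nu_S$ be the conditional distribution of $\sigma$ given $S$. Angular brackets denote averages over $\hat\pi$. In any function of $S$, the cage quantities are evaluated with each neighbour $m'$ uniform and equal to $S_{m'}$.

Write $S^\pm$ for $S$ with $S_m=\pm1$, and $\nabla_mf=f(S^+)-f(S^-)$. The **α dynamics** is the reversible single-flip dynamics of $S$ with equilibrium $\hat\pi$ and Dirichlet form

$$\hat{\mathcal E}(f)=\sum_m\sum_{S_{-m}}\hat c_m(\nabla_mf)^2,\qquad \hat c_m=[\hat\pi(S^+)+\hat\pi(S^-)]\frac{\varepsilon\kappa_m}{Z},\qquad \kappa_m=\sum_s\frac1R .\tag{10}$$

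Here $S_{-m}$ denotes all signs except $S_m$. Let $G_\alpha$ be the function (3) for this dynamics and the polarization $\hat P(S)=\nu_S(P)$.

The **β response** and the weights of the two species are

$$G_\beta(z)=\varepsilon\sum_{m,s}\Big\langle\sum_{j\ge2}\frac{a_j}{z+\lambda_j}\Big\rangle,\qquad A=\sum_{m,s}\langle a_1\rangle,\qquad B=\sum_{m,s}\Big\langle\sum_{j\ge2}a_j\Big\rangle .\tag{11}$$

By Eqs. (8) and (9), $A\asymp N$, $B\lesssim N$, and $G_\beta(z)\lesssim\varepsilon N$ for $z\ge0$.

**Theorem 2.** *For all $N$, all $z>0$ and all $\omega\ge0$,*

$$G(z)=[G_\alpha(z)+G_\beta(z)]\,(1+O(\varepsilon^{1/2})),\tag{12}$$

$$\chi(\omega)=[G_\alpha(i\omega)+G_\beta(i\omega)]\,(1+O(\varepsilon^{1/6})).\tag{13}$$

*In the α dynamics, $S_m$ flips at the rate*

$$\varepsilon\,\kappa_m\,e^{-S_m\bar h}\,(1+O(\varepsilon)),\tag{14}$$

*and $\nabla_m\hat P=2M_m$ up to an error whose $\hat c$-weighted root mean square is $O(\varepsilon)$. For $\omega\ge\varepsilon^{1/2}$,*

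$$\omega^2\frac{d\chi''}{d\omega}=\varepsilon\left[\Phi(\omega)-A+O(N\varepsilon^{1/12})\right],\tag{15}$$

*where*

$$\Phi(\omega)=\sum_{m,s}\Big\langle\sum_{j\ge2}a_j\,g(\omega/\lambda_j)\Big\rangle,\qquad g(x)=\frac{x^2(1-x^2)}{(1+x^2)^2}.$$

The leading rates in Eq. (14) satisfy detailed balance for an Ising spin glass of whole strings with couplings $V'\sum_{x\in m,y\in m'}\Theta_{xy}$. For $V'=0$ they give the known relaxation time $\tau_0e^{2V/k_BT}(\ell-1)/2$ [6].

The theorem makes no assumption about the phase or the relaxation time of this spin glass. We keep the exact marginal $\hat\pi$ for this reason, since near a transition an $O(\varepsilon)$ change of the couplings need not have a small effect.

### 3.4 Proof of Theorem 2

**Step 1. Kinks are rare for every $S$.** Change $(\sigma,S)$ on string $m$ only, between states of positive probability with $k$ and $k'$ kinks on $m$. Then $\Pi$ changes by a factor $\asymp\varepsilon^{k'-k}$. Indeed:

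- The inter-string Boltzmann factor changes by at most $e^{2\Gamma}$.
- We have $q_m\asymp1$ whenever $q_m>0$.
- The fields on the other strings change by at most $2\Gamma$ in total. By Eq. (5), $\ln q_{m'}$ changes by at most twice the total change of the fields on $m'$. Hence $\prod_{m'\ne m}q_{m'}$ changes by a factor of at most $e^{4\Gamma}$.

Thus, under $\nu_S$ and given all other strings, string $m$ is uniform and equal to $S_m$ with probability $1-O(\varepsilon)$. It has two or more kinks with probability $O(\varepsilon^2)$. The same bounds on kinks hold under $\pi$.

Call an edge of string $m$ *regular* if it lies on one of the two paths and all neighbours of $m$ are uniform. Every edge has an endpoint at which $m$ is kinked. For an irregular edge, this endpoint can be chosen with at least two kinks on $m$ and its neighbours together. Since $c_e$ is at most the probability of either endpoint, the sum of $c_e$ is $O(\varepsilon N)$ over all edges and $O(\varepsilon^2N)$ over irregular edges. In particular, $\mathcal E(P)\lesssim\varepsilon N$.

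Let $U_m$ be the event that $m$ and its neighbours are all uniform, so that $\nu_S(U_m)=1-O(\varepsilon)$. When the neighbours are uniform, the factors $q_{m'}$ with $m'\ne m$ do not depend on string $m$. Corresponding configurations in $U_m$ for $S^+$ and $S^-$ therefore have $\Pi$-weights in the ratio $e^{2\bar h}$.

This has two consequences. First, $\hat\pi(S^+)/\hat\pi(S^-)=e^{2\bar h}(1+O(\varepsilon))$, which proves Eq. (14) and gives $\hat c_m\asymp\varepsilon\hat\pi(S^\pm)$. Second, $\nu_{S^+}(\cdot|U_m)$ and $\nu_{S^-}(\cdot|U_m)$ induce the same distribution $\nu^0$ of $\eta$. For every $\eta$ with uniform neighbours,

$$\hat c_m\,\nu^0(\eta)=\pi(\eta)\,q(S_{-m}|\eta)\,\frac{\varepsilon\kappa_m}{Z}\,(1+O(\varepsilon)).\tag{16}$$

**Step 2. Fluctuations at fixed $S$.** Under $\nu_S$, the conditional distribution of string $m$ depends only on the strings at most two contacts away. It varies by $O(\varepsilon)$ in total variation. The total influence of any string on the others is therefore at most $1/2$.

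By path coupling, the process that redraws each whole string at unit rate contracts the Hamming distance at rate at least $1/2$. Its spectral gap is then at least $1/2$ [16], which means

$$\mathrm{Var}_SF\le2\sum_m\nu_S(\mathrm{Var}_mF).\tag{17}$$

Here $\mathrm{Var}_S$ is the variance under $\nu_S$, and $\mathrm{Var}_m$ is the conditional variance given all strings except $m$.

Bound $\mathrm{Var}_mF$ by the mean square change of $F$ when string $m$ is set to its uniform state $S_m$. A kinked string can reach either uniform state in at most $n$ flips without increasing its number of kinks: always flip a wrong molecule adjacent to a correct one. Every edge on such a route from $\sigma$ has $c_e\gtrsim\pi(\sigma)$. Cauchy–Schwarz along the route, and summation over the at most $2^n$ states of the string, give

$$\langle\mathrm{Var}_SF\rangle\lesssim\mathcal E(F).\tag{18}$$

Next put $t_m=\mathrm{Cov}_S(F,1_{U_m})$ and $D=\sum_mt_m1_{U_m}$. Each string affects at most $d+1$ terms of $D$ and is kinked with conditional probability $O(\varepsilon)$. Equation (17) thus gives $\mathrm{Var}_SD\lesssim\varepsilon\sum t_m^2$. Since $\sum t_m^2=\mathrm{Cov}_S(F,D)$, Cauchy–Schwarz gives $\sum t_m^2\lesssim\varepsilon\mathrm{Var}_SF$. Hence $X_m(S)=\nu_S(F|U_m)-\nu_S(F)=t_m/\nu_S(U_m)$ satisfies

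$$\sum_mX_m(S)^2\lesssim\varepsilon\,\mathrm{Var}_SF .\tag{19}$$

**Step 3. Low frequencies.** For a function $f(S)$ let $Qf(\sigma)=\sum_Sq(S|\sigma)f(S)$. We claim that

$$\mathcal E(Qf)\le(1+O(\varepsilon))\,\hat{\mathcal E}(f).\tag{20}$$

On the $k$-th edge of a path with uniform neighbours, only $q_m$ changes, and

$$|\nabla_eQf|=\frac{r_k}R\Big|\sum_{S_{-m}}q(S_{-m}|\eta)\nabla_mf\Big| .$$

Apply Jensen's inequality, Eq. (6), the identity $\sum_kr_k/R^2=1/R$, and Eq. (16). The regular edges then contribute at most $(1+O(\varepsilon))\hat{\mathcal E}(f)$.

For an irregular edge, let $\sigma$ be the endpoint chosen in Step 1 and $\sigma'$ the other one. Replace $q_{m'}(\cdot|\sigma)$ by $q_{m'}(\cdot|\sigma')$ one factor at a time, for $m'$ equal to $m$ or a neighbour. Each replacement changes $Qf$ by at most an average of $|\nabla_{m'}f|$ over a product distribution of $S_{-m'}$. Because $m$ is kinked in $\sigma$, Step 1 shows that this distribution is pointwise $\lesssim q(S_{-m'}|\sigma)$. Therefore

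$$c_e(\nabla_eQf)^2\lesssim\sum_{m'}\sum_S\Pi(\sigma,S)(\nabla_{m'}f)^2 .$$

Summing over these $\sigma$ produces the factor $O(\varepsilon^2)\hat\pi(S)\lesssim\varepsilon\hat c_{m'}$. The irregular edges thus contribute $O(\varepsilon)\hat{\mathcal E}(f)$, which proves Eq. (20).

Conversely, for a function $F(\sigma)$ let $\hat F(S)=\nu_S(F)$. Let $F^\pm(\eta)$ be the value of $F$ when string $m$ is uniform with sign $\pm$. By the definition of $X_m$,

$$\nabla_m\hat F=\nu^0(F^+-F^-)-X_m(S^+)+X_m(S^-).\tag{21}$$

Along each path, $(F^+-F^-)^2/R\le\sum_k(\nabla_kF)^2/r_k$. By Jensen's inequality and Eqs. (16) and (6), the first term of Eq. (21) has squared $\hat c$-weighted norm at most $(1+O(\varepsilon))\mathcal E(F)$. By Eqs. (19) and (18), the $X$ terms have squared norm $O(\varepsilon^2)\mathcal E(F)$. The triangle inequality gives

$$\hat{\mathcal E}(\hat F)\le(1+O(\varepsilon))\,\mathcal E(F).\tag{22}$$

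For $F=P$ we have $F^+-F^-=2M_m$. This proves the assertion about $\nabla_m\hat P$ and gives

$$\hat{\mathcal E}(\hat P)=\varepsilon A+O(\varepsilon^2N).\tag{23}$$

Conditional Jensen inequalities under $\Pi$ give

$$\|\hat P-\hat F\|_{\hat\pi}\le\|P-F\|_\pi,\qquad \|P-Qf\|_\pi^2\le\|\hat P-f\|_{\hat\pi}^2+\langle\mathrm{Var}_SP\rangle .$$

Insert these into the variational principle (4) for the two dynamics, and use Eqs. (18), (20) and (22). For every $z>0$ we obtain

$$(1-O(\varepsilon))\,G_\alpha(z)\le G(z)\le(1+O(\varepsilon))\,G_\alpha(z)+O(\varepsilon N).\tag{24}$$

**Step 4. High frequencies.** Let $z\ge\varepsilon^{1/2}$. In the edge inner product,

$$G(z)=\big(\nabla P,(z+\nabla\nabla^*)^{-1}\nabla P\big).$$

Since $\nabla\nabla^*\ge0$, any edge function $Y$ satisfies

$$|G(z)-(\nabla P,Y)|\le\frac{\|\nabla P\|\,\|\Xi\|}{z},\qquad \Xi=(z+\nabla\nabla^*)Y-\nabla P .$$

Orient each path by increasing $k$, so that $P$ increases by $2sp_k$ on its $k$-th edge. For each $m$, $\eta$ and $s$, let $I$ solve $r_k[(z+\Lambda)I]_k=2sp_k$. Expansion in the $\phi_j$ gives $|I_k|\lesssim1/z$. It also gives $|I_{k+1}-I_k|\lesssim1$, because $\phi_1$ is constant and Eq. (9) bounds the other eigenvalues.

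Define $Y$ by $c_eY_e=\pi(\eta)\varepsilon I_k/Z'$ on the paths and $Y=0$ elsewhere. By Eq. (6), $Y_e=r_kI_k(1+O(\varepsilon))$ on the paths.

The value $\nabla^*Y(\sigma)$ is the net current $cY$ into $\sigma$, divided by $\pi(\sigma)$. It is a sum $\sum_mD_m$, where $D_m$ depends only on $m$ and its neighbours:

- $D_m=v_k(I_k-I_{k+1})=O(1)$ in the one-kink state $\xi_k^s$.
- $D_m=O(\varepsilon/z)=O(\varepsilon^{1/2})$ if $m$ is uniform.
- $D_m=0$ if $m$ has two or more kinks.

On a regular edge of $m$, we have $\nabla_eD_m=r_k(\Lambda I)_k+O(\varepsilon^{1/2})$, and the neighbours contribute $O(\varepsilon^{1/2})$. The equation for $I$ then gives $\Xi_e=O(\varepsilon^{1/2})$. On irregular edges $\Xi_e=O(1)$. By Step 1, $\|\Xi\|^2\lesssim\varepsilon^2N$.

Finally,

$$(\nabla P,Y)=\varepsilon\,(1+O(\varepsilon))\sum_{m,s}\sum_\eta\pi(\eta)\sum_j\frac{a_j}{z+\lambda_j}.$$

The cage of $m$ in $\sigma$ coincides with its cage in $S$ except with $\Pi$-probability $O(\varepsilon)$. Consequently

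$$G(z)=\frac{\varepsilon A}z+G_\beta(z)+O(\varepsilon^{3/2}N/z),\qquad z\ge\varepsilon^{1/2}.\tag{25}$$

**Step 5. Matching.** At $z_0=\varepsilon^{1/2}$, Eqs. (24) and (25) give $z_0G_\alpha(z_0)=\varepsilon A+O(\varepsilon^{3/2}N)$. The function $zG_\alpha(z)$ increases to $\hat{\mathcal E}(\hat P)$. By Eq. (23),

$$zG_\alpha(z)=\varepsilon A+O(\varepsilon^{3/2}N),\qquad z\ge z_0 .\tag{26}$$

Equations (25) and (26) prove Eq. (12) for $z\ge z_0$. For $z\le z_0$ we have $G_\alpha(z)\ge G_\alpha(z_0)\gtrsim\varepsilon^{1/2}N$. Both $G_\beta$ and the additive error in Eq. (24) are then $O(\varepsilon^{1/2})G_\alpha$. This completes Eq. (12).

**Step 6. Real frequencies.** Both $G$ and $\tilde G=G_\alpha+G_\beta$ have the form (3) with a positive measure. For $z=|z|e^{i\theta}$ with $|\theta|<\pi$, every such function obeys

$$\cos(\theta/2)\,G(|z|)\le|G(z)|\le G(|z|)/\cos(\theta/2).$$

The upper bound follows from $|z+\lambda|\ge(|z|+\lambda)\cos(\theta/2)$. The lower bound follows by taking the real part of $e^{i\theta/2}/(z+\lambda)$.

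Thus $G/\tilde G-1$ is analytic and bounded by an absolute constant for $0\le\theta\le3\pi/4$, and it is $O(\varepsilon^{1/2})$ at $\theta=0$. Hadamard's three-lines theorem in the variable $\ln z$ bounds it by $O(\varepsilon^{1/6})$ at $\theta=\pi/2$. This is Eq. (13), with $\omega=0$ following by continuity.

The same theorem gives the bound $O(\varepsilon^{1/12})$ for $\theta\le5\pi/8$. Since $|\tilde G(z)|\lesssim\varepsilon N/|z|$ there, Cauchy's estimate on the disc of radius $\omega/4$ about $i\omega$ gives

$$|G'(i\omega)-\tilde G'(i\omega)|\lesssim\varepsilon^{13/12}N/\omega^2 .$$

A mode of rate $\lambda$ and unit weight contributes $g(\omega/\lambda)$ to $\omega^2d\chi''/d\omega$. The β modes therefore give $\varepsilon\Phi$. For the α modes use $0\le1+g(\omega/\lambda)\le4\lambda/(\lambda+\omega)$. Their contribution differs from $-\hat{\mathcal E}(\hat P)$ by at most $4[\hat{\mathcal E}(\hat P)-\omega G_\alpha(\omega)]$. For $\omega\ge z_0$ this is $O(\varepsilon^{3/2}N)$, by Eqs. (23) and (26). Equation (15) follows. ∎

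### 3.5 When the β-peak is resolved

The loss vanishes at zero and infinite frequency. It is decreasing at $\omega=\varepsilon^{1/2}$, because $\Phi=O(\varepsilon N)$ there, so it has an α maximum at a lower frequency. Equation (15) decides whether another maximum follows.

**Corollary 3.** *Suppose that $|\sup_\omega\Phi-A|$ exceeds the error $O(N\varepsilon^{1/12})$ in Eq. (15). If $\sup\Phi>A$, the loss has a second, resolved maximum above $\varepsilon^{1/2}$. If $\sup\Phi<A$, the loss decreases strictly for all $\omega\ge\varepsilon^{1/2}$.*

The maximum of $g$ is $1/8$, attained at $x^2=1/3$. Hence $\sup\Phi\le B/8$, and up to the stated error a resolved peak requires

$$f_\alpha\equiv\frac A{A+B}\le\frac19 .\tag{27}$$

By Eqs. (8) and (25), $f_\alpha$ is the α-relaxation's fraction of the sum rule. Three cases show the scope of the criterion.

*Dimers.* For $\ell=2$ the only β rate is $\lambda_2=2$ in every cage, so $\sup\Phi=B/8$. For identical dimers $f_\alpha=(p_1+p_2)^2/[2(p_1^2+p_2^2)]$, which can take any value in $(0,1]$. The constant $1/9$ is therefore sharp.

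*Free straight strings.* Here $r=(1,2,\dots,2,1)$, and

$$f_\alpha=\frac{\ell^2}{(\ell-1)(\ell+2)}\ge\frac89 .$$

No mixture of free straight strings of bounded length has a β-peak at low temperature.

*Interacting straight trimers.* For $\ell=3$ the eigenvalues of $\Lambda$ are $0,1,2$ in every cage, since its trace is 3 and the alternating vector has eigenvalue 2. Equation (8) gives

$$\frac{a_1}{a_1+a_2+a_3}=\frac9{2(1+4\cosh^2h_2)} .$$

Suppose that each middle molecule has an odd number of contacts, with $\Theta=\pm1$, and that $|V'|\ge2k_BT$. Then $|h_2|\ge2$ in every cage, so $f_\alpha<0.08$ and $B>11.5A$. At $\omega^2=3/5$ we have $g(\omega)=3/32$ and $g(\omega/2)=51/529>3/32$. Hence $\Phi\ge3B/32>1.07A$, and the β-peak is resolved at low temperature.

The same strings have only one peak when $V'=0$. In this example the JG peak is thus produced by the intermolecular interaction. The cage makes a kink return to the end at which it entered far more often than it crosses the string.

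### 3.6 Comparison with the observed relaxations

Restoring $\tau_0$ in Eq. (9), every β-relaxation time satisfies

$$\frac{1}{2\nu_0}e^{V_0/k_BT}\le\tau_\beta\le\frac{(n-1)^2}{2\nu_0}e^{(V_0+2W)/k_BT}.$$

These Arrhenius bounds involve neither $V$ nor $N$, and they hold even if the α time diverges with $N$. By Eq. (14), a single α flip already has an activation energy of at least $V_0+2V-2W$.

The β strength $G_\beta(0)$ carries the activated factor $e^{-2V/k_BT}$. The total strength $G(0)=\mathrm{Var}_\pi P$ does not. It is $\gtrsim N$, as one sees by conditioning on the complement of a set of mutually non-neighbouring strings that carries at least $1/(d+1)$ of $\sum M_m^2$. The model therefore gives a faster and weaker secondary process of the same molecules, with a smaller activation energy, in qualitative agreement with experiment [1,2].

Ref. [7] explains a missing β-peak by a small amplitude together with nearby relaxation times. Corollary 3 shows that the peak can be missing however far apart the times are. The β amplitude and the α rate contain the same factor $\varepsilon$, so the β loss and the high-frequency flank of the α-peak remain of the same order in $\varepsilon$.

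The results have limits. Theorem 2 concerns strings of fixed, bounded lengths, without monomers, and with $V$ large compared with $W$. Its constants and exponents are not optimized. It does not derive the Vogel-Fulcher-Tammann or stretched-exponential laws, but reduces these questions to the kinetics (10) of a spin glass. Within its range, the Cole-Cole form proposed in Ref. [7] can only be a fit over a finite window, since Eq. (9) makes the β loss linear in $\omega$ at low frequency.

In conclusion, the two relaxation species of a free string survive the random inter-string interaction in a macroscopic sample. The α-relaxation consists of the collective reversals of whole strings, and the JG β-relaxation is the motion of kinks within their cages. The cages and the string conformations determine, through Eq. (15), whether the latter appears as a peak.
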